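\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Energy quantization without rescaling]{Energy quantization without rescaling\\ for the planar Lane-Emden problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of De Marchis, Grossi, Ianni and Pacella, and of Thizy, on the positive solutions of
\[
-\Delta u=u^p\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega,
\]
in a smooth bounded domain $\Omega\subset\R^2$. If $p\|\nabla u\|_2^2$ stays bounded as $p\to+\infty$, then a subsequence concentrates at finitely many interior points, each with height $\sqrt e$ and energy $8\pi e$. The proof uses neither the Liouville equation nor any decay estimate. Both are replaced by a Pohozaev identity integrated over all radii.
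\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain. We study the limit $p\to+\infty$ for classical solutions $u_p$ of the Lane-Emden problem
\begin{equation}\label{problem}
\left\{\begin{array}{ll}
-\Delta u=u^p & \mbox{ in }\Omega\\
u>0 & \mbox{ in }\Omega\\
u=0 & \mbox{ on }\partial\Omega
\end{array}\right.\tag{$\mathcal P_p$}
\end{equation}
which satisfy, for a constant $C$ independent of $p$,
\begin{equation}\label{energy}
p\|\nabla u_p\|_2^2\le C.
\end{equation}
We write $G$ for the Dirichlet Green function of $-\Delta$ in $\Omega$, and set
\[
H(x,z)=G(x,z)+\frac1{2\pi}\log|x-z|.
\]

\medskip

Least energy solutions were understood first. Ren and Wei \cite{RW1,RW2} proved that they concentrate at one point, with $p\|\nabla u_p\|_2^2\to8\pi e$. Adimurthi and Grossi \cite{AG} showed that $\|u_p\|_\infty\to\sqrt e$, by rescaling $u_p$ to a solution of the Liouville equation
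\begin{equation}\label{liouville}
-\Delta U=e^U\ \mbox{ in }\R^2,\qquad\int_{\R^2}e^U<+\infty.
\end{equation}
Solutions with several peaks were constructed by Esposito, Musso and Pistoia \cite{EMP}.

\medskip

For general families satisfying \eqref{energy}, De Marchis, Ianni and Pacella \cite{DIP}, building on the selection of bubbles in \cite{DIPjems}, found finitely many interior concentration points $x_i$, with limiting heights $m_i\ge\sqrt e$ and energies $8\pi m_i^2$. Their conjecture that $m_i=\sqrt e$ was proved independently by De Marchis, Grossi, Ianni and Pacella \cite{DGIP} and by Thizy \cite{T}. Both papers are short because they start from the full theorem of \cite{DIP}. The first then applies a pointwise decay estimate, also from \cite{DIP}. The second uses spherical means and the Chen-Li classification \cite{CL} of the solutions of \eqref{liouville}. Later work treats equations with potentials \cite{ChLi}, systems \cite{GP} and sign-changing solutions \cite{WWWZ}, and it too passes through entire solutions of Liouville type equations.

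\medskip

Here we prove the results of \cite{DGIP} directly from \eqref{problem} and \eqref{energy}. The central one is the following.

\begin{theorem}\label{thm:height}
Let $u_p$ be solutions of \eqref{problem} satisfying \eqref{energy}. Every sequence of exponents $p\to+\infty$ has a subsequence for which there is a set $\cS=\{x_1,\dots,x_k\}\subset\Omega$ of $k\ge1$ distinct points such that $u_p\to0$ locally uniformly in $\bar\Omega\setminus\cS$ and
\[
m_i:=\lim_{\delta\to0}\ \lim_{p\to+\infty}\ \max_{\overline{B_\delta(x_i)}}u_p=\sqrt e,\qquad i=1,\dots,k.
\]
\end{theorem}

Thus $\cS$ consists of the points near which $u_p$ does not tend uniformly to zero, so these $x_i$ and $m_i$ are those of \cite{DIP,DGIP}. A first consequence concerns the whole family.

\begin{theorem}[Limit of the maximum]\label{thm:norm}
If $u_p$ solves \eqref{problem} and satisfies \eqref{energy}, then $\|u_p\|_\infty\to\sqrt e$ as $p\to+\infty$.
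\end{theorem}

The same proof gives the rest of the asymptotic description.

\begin{theorem}[Asymptotics and quantization]\label{thm:full}
The subsequence in Theorem \ref{thm:height} can be chosen so that
\begin{equation}\label{profile}
\sqrt p\,u_p\to0\quad\mbox{and}\quad pu_p\to8\pi\sqrt e\sum_{i=1}^kG(\cdot,x_i)\quad\mbox{ in }C^2_{loc}(\bar\Omega\setminus\cS),
\end{equation}
\begin{equation}\label{quantization}
p\int_\Omega|\nabla u_p|^2\,dx\to8\pi e\,k.
\end{equation}
The points of $\cS$ satisfy
\begin{equation}\label{location}
\nabla_xH(x_i,x_i)+\sum_{\ell\ne i}\nabla_xG(x_i,x_\ell)=0,\qquad i=1,\dots,k.
\end{equation}
\end{theorem}

The proof compares the mass and the energy of a disc,
\[
\mu_p(B_r)=p\int_{B_r}u_p^p,\qquad \nu_p(B_r)=\frac{p^2}{p+1}\int_{B_r}u_p^{p+1}.
\]
Lemma \ref{lem:key} shows that $\mu_p(B_r)^2-8\pi\nu_p(B_r)$ is bounded in $L^1(dr/r)$, uniformly in $p$. So every long range of scales contains a radius at which the mass is close to $8\pi$ times the $\mu_p$-average of $u_p$ on the disc. Around a peak of height $m$, discs of fixed radius then have mass at most $8\pi m+o(1)$. On the other hand, discs of radius roughly $m^{-p/2}$ already have mass almost $8\pi m$. The Green formula turns these two facts into $m=2m\log m$.

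No rescaled solution appears, so there are no bubbles to select or classify and no necks to estimate. We quote only basic properties of $G$ and linear elliptic estimates.

\medskip

Several ingredients have precedents. Lemma \ref{lem:green} is a standard bound for logarithmic potentials; compare \cite[(2.11) and Lemma 2.7]{GP}. Boundary points are excluded by a Pohozaev identity with a shifted centre, as in \cite[Section 3]{DIP}. Bounding the local mass by a Pohozaev identity at a fixed radius is also known, see for instance \cite[Section 5.5]{GP}. It was observed in \cite{T} that a lower bound for the mass near the peak suffices for $m\le\sqrt e$. The symmetrization of the kernel in Lemma \ref{lem:key} is familiar from the Euler and Keller-Segel equations \cite{Sch,SS}.

The closest argument we know is \cite[Lemma 2.4]{WWWZ}. There the mean value inequality of our Step 2, and a Pohozaev inequality integrated in $dr/r$, give an $L^\infty$ bound. In \cite[Theorem 1.8]{WWWZ} the limiting relation between mass and energy is obtained at the nodes of a bubble tree, once the tree has been constructed. What we add is the two-sided estimate of Lemma \ref{lem:key}, valid for each $p$, and its use in place of the blow-up analysis.

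\section{Proof of Theorem \ref{thm:height}}

We assume $p\ge2$ and set
\[
v_p=pu_p,\qquad F_p=\frac{p^2}{p+1}u_p^{p+1},\qquad d\mu_p=pu_p^p\,dx,\qquad d\nu_p=F_p\,dx,
\]
the two measures being extended by zero outside $\Omega$. Then
\begin{equation}\label{rep}
v_p(x)=\int_\Omega G(x,z)\,d\mu_p(z),\qquad \nabla F_p=pu_p^p\,\nabla v_p.
\end{equation}
For a Borel set $E$ and $s>0$, the part of $E$ where $u_p\le s$ has $\mu_p$-measure at most $ps^p|E|$. Since $d\nu_p=\frac p{p+1}u_p\,d\mu_p$, it follows that
\begin{equation}\label{level}
\nu_p(E)\ge\frac{ps}{p+1}\big(\mu_p(E)-ps^p|E|\big).
\end{equation}
Testing the equation with $u_p$ gives $\nu_p(\Omega)=\frac{p^2}{p+1}\|\nabla u_p\|_2^2$. Hence, by \eqref{energy} and \eqref{level} with $s=\frac12$, there is $\Lambda$ independent of $p$ such that
\[
\mu_p(\Omega)\le\Lambda,\qquad\nu_p(\Omega)\le\Lambda.
\]

Recall that $G\ge0$ is symmetric, is continuous on $\bar\Omega\times\bar\Omega$ off the diagonal, and vanishes when one of its arguments lies on $\partial\Omega$. Let $D=\operatorname{diam}\Omega$. The functions $H(x,\cdot)$ and $\nabla_xH(x,\cdot)$ are harmonic with explicit boundary values. By the maximum principle, if $B_\delta(x)\subset\Omega$ then for all $z\in\Omega\setminus\{x\}$
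\begin{equation}\label{G}
\log\frac\delta{|x-z|}\le2\pi G(x,z)\le\log\frac D{|x-z|},\qquad|\nabla_xH(x,z)|\le\frac1{2\pi\delta}.
\end{equation}

The first lemma bounds the height in terms of the mass.

\begin{lemma}\label{lem:green}
Let $x\in\Omega$, $0<\delta\le D$, and suppose that $u_p\le L$ in $B_\delta(x)\cap\Omega$. Then
\[
u_p(x)\le\frac{\log L}{4\pi}\,\mu_p(B_\delta(x))+C_\delta\frac{\log p}p,
\]
where $C_\delta$ depends only on $\delta$, $D$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $\rho=(pL^p)^{-1/2}$. By \eqref{G}, $2\pi G(x,z)$ is at most $\log\frac D\rho+\log^+\frac\rho{|x-z|}$ for $z\in B_\delta(x)$, and at most $\log\frac D\delta$ elsewhere. Since $\int_{\R^2}\log^+\frac\rho{|z|}\,dz=\frac\pi2\rho^2$, formula \eqref{rep} gives
\[
2\pi p\,u_p(x)\le\mu_p(B_\delta(x))\log\frac D\rho+\frac\pi2+\Lambda\log\frac D\delta.
\]
Now insert $\log\frac D\rho=\frac p2\log L+\frac12\log p+\log D$.
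\end{proof}

The next estimate is the key to the proof.

\begin{lemma}\label{lem:key}
If $B_{2\delta}(y)\subset\Omega$, then
\[
\int_0^\delta\Big|\mu_p(B_r(y))^2-8\pi\,\nu_p(B_r(y))\Big|\,\frac{dr}r\le4\pi\Lambda+4\Lambda^2.
\]
\end{lemma}

\begin{proof}
We may assume $y=0$. For $0<r<\delta$ we compute $I=\int_{B_r}x\cdot\nabla v_p\,d\mu_p$ in two ways. By the second formula in \eqref{rep} and the divergence theorem,
\[
I=\int_{B_r}x\cdot\nabla F_p\,dx=r\int_{\partial B_r}F_p\,d\sigma-2\nu_p(B_r).
\]
By the first formula in \eqref{rep},
\[
I=\int_{B_r}\int_\Omega\Big(-\frac1{2\pi}\,\frac{x\cdot(x-z)}{|x-z|^2}+x\cdot\nabla_xH(x,z)\Big)\,d\mu_p(z)\,d\mu_p(x).
\]
This integral converges absolutely, because $\mu_p$ has bounded density. The kernel $\frac{x\cdot(x-z)}{|x-z|^2}$ and the one obtained by exchanging $x$ and $z$ add up to $1$, so its integral over $B_r\times B_r$ equals $\frac12\mu_p(B_r)^2$. For $|x|<r\le|z|$ its modulus is at most $\frac{|x|}{|z|-|x|}$. Comparing the two expressions for $I$, and bounding $\nabla_xH$ by \eqref{G}, we obtain
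\begin{multline*}
\big|\mu_p(B_r)^2-8\pi\nu_p(B_r)\big|\\
\le4\pi r\int_{\partial B_r}F_p\,d\sigma+2\iint_{|x|<r\le|z|}\frac{|x|}{|z|-|x|}\,d\mu_p(z)\,d\mu_p(x)+\frac{2\Lambda^2r}\delta.
\end{multline*}
Integrate over $(0,\delta)$ with respect to $dr/r$. The first term gives $4\pi\nu_p(B_\delta)\le4\pi\Lambda$, and the third gives $2\Lambda^2$. By Tonelli's theorem and the inequality $\log t\le t-1$, the second gives at most
\[
2\iint_{|x|<|z|}\frac{|x|}{|z|-|x|}\log\frac{|z|}{|x|}\,d\mu_p(z)\,d\mu_p(x)\le2\Lambda^2.\qedhere
\]
\end{proof}

We now find the concentration set.

\begin{lemma}\label{lem:conc}
The norms $\|u_p\|_\infty$ are bounded. Every sequence $p\to+\infty$ has a subsequence along which $\mu_p$ and $\nu_p$ converge weakly on $\bar\Omega$ to measures $\mu$ and $\nu$ carried by a nonempty finite set $\cS=\{x_1,\dots,x_k\}\subset\Omega$. The numbers $\gamma_i:=\mu(\{x_i\})$ and $\beta_i:=\nu(\{x_i\})$ are positive, and
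\begin{equation}\label{V}
v_p\to V:=\sum_{i=1}^k\gamma_iG(\cdot,x_i)\quad\mbox{ in }C^2_{loc}(\bar\Omega\setminus\cS).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:green} with $\delta=D$ gives $\|u_p\|_\infty\le\frac\Lambda{4\pi}\log^+\|u_p\|_\infty+C$. Hence $\|u_p\|_\infty\le L$ for a fixed $L>1$. Pass to a subsequence with $\mu_p\rightharpoonup\mu$ and $\nu_p\rightharpoonup\nu$ on $\bar\Omega$, and define the finite set
\[
\cS=\{x\in\bar\Omega:\ \mu(\{x\})\log L\ge2\pi\}.
\]
If $x_0\in\bar\Omega\setminus\cS$, then $\mu(\overline{B_{2\delta}(x_0)})\log L<2\pi$ for some small $\delta$. By Lemma \ref{lem:green}, $u_p\le\frac23$ in $B_\delta(x_0)\cap\Omega$ for large $p$. Therefore
\begin{equation}\label{small}
pu_p^{p-1},\ \ pu_p^p,\ \ F_p\ \to0\quad\mbox{ locally uniformly in }\bar\Omega\setminus\cS,
\end{equation}
and $\mu$, $\nu$ are carried by $\cS$. The set $\cS$ is not empty, since testing the equation with $u_p$ shows that $\|u_p\|_\infty^{p-1}$ is at least the first Dirichlet eigenvalue of $\Omega$. We have $\gamma_i>0$ by definition, and $\beta_i\ge\gamma_i/2$ by \eqref{level} with $s=\frac12$.

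By \eqref{rep} and \eqref{small}, $v_p\to V$ locally uniformly in $\bar\Omega\setminus\cS$. Away from $\cS$, the difference $v_p-V$ vanishes on $\partial\Omega$ and solves $-\Delta(v_p-V)=pu_p^p$. The local $W^{2,q}$ estimates up to the boundary \cite[Chapter 9]{GT} give convergence in $C^1_{loc}(\bar\Omega\setminus\cS)$. Then $\nabla(pu_p^p)=pu_p^{p-1}\nabla v_p\to0$ locally uniformly there, and the Schauder estimates \cite[Chapter 6]{GT} give \eqref{V}.

It remains to prove that $\cS\subset\Omega$. Suppose that $x_i\in\partial\Omega$. As $G(\cdot,x_i)=0$, the function $V$ is smooth up to the boundary near $x_i$. Let $n$ be the outer unit normal to $\partial\Omega$. For small $\delta$ we have $n\cdot n(x_i)\ge\frac12$ on $\partial\Omega\cap B_\delta(x_i)$, so the field $X=x-x_i-2\delta n(x_i)$ satisfies $X\cdot n\le0$ there. We integrate the Pohozaev identity
\[
\operatorname{div}\Big((X\cdot\nabla v_p)\nabla v_p-\tfrac12|\nabla v_p|^2X+F_pX\Big)=2F_p
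\]
over $\Omega\cap B_\delta(x_i)$. The flux density on $\partial\Omega$ is $\frac12|\nabla v_p|^2X\cdot n\le0$, while $|X|\le3\delta$ on $\partial B_\delta(x_i)$. Letting $p\to+\infty$ and using \eqref{V} and \eqref{small}, we get
\[
2\beta_i\le9\pi\delta^2\sup_{\Omega\cap\partial B_\delta(x_i)}|\nabla V|^2=O(\delta^2).
\]
As $\delta\to0$ this contradicts $\beta_i>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Take the subsequence given by Lemma \ref{lem:conc}. By \eqref{V}, $u_p\to0$ locally uniformly in $\bar\Omega\setminus\cS$. Fix $i$, and any $\delta>0$ such that $\overline{B_{3\delta}(x_i)}$ lies in $\Omega$ and contains no other point of $\cS$. Let $y_p$ be a maximum point of $u_p$ in $\overline{B_{2\delta}(x_i)}$, and let $M_p=u_p(y_p)$. Since $M_p$ is bounded, it suffices to prove that $m=\sqrt e$ whenever $M_p\to m$ along a further subsequence.

We have $m\ge1$, since otherwise $\gamma_i=0$. Hence $y_p\to x_i$. Write $B_r=B_r(y_p)$. For large $p$ we have $B_{2\delta}\subset\Omega$ and $u_p\le M_p$ in $B_\delta$. Moreover
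\[
\mu_p(B_r)\to\gamma_i,\qquad\nu_p(B_r)\to\beta_i\qquad\mbox{ for each fixed }r\in(0,\delta].
\]

\smallskip\noindent
\emph{Step 1. We have $\gamma_i\le8\pi m$ and $m\ge\sqrt e$.}
By Lemma \ref{lem:key} and Fatou's lemma, the constant $|\gamma_i^2-8\pi\beta_i|$ is integrable on $(0,\delta)$ with respect to $dr/r$. Therefore
\begin{equation}\label{poho}
\gamma_i^2=8\pi\beta_i.
\end{equation}
Since $\nu_p(B_\delta)\le M_p\,\mu_p(B_\delta)$, we have $\beta_i\le m\gamma_i$, and so $\gamma_i\le8\pi m$. Lemma \ref{lem:green} with $x=y_p$ and $L=M_p$ now gives
\[
m\le\frac{\gamma_i}{4\pi}\log m\le2m\log m,
\]
that is, $m\ge\sqrt e$.

\smallskip\noindent
\emph{Step 2. If $\varepsilon_p=(pM_p^{p-1})^{-1/2}$, then $\mu_p(B_{\varepsilon_p})\ge1$ for large $p$.}
By Step 1, $\varepsilon_p\to0$. The function $u_p+\frac14M_p^p|x-y_p|^2$ is subharmonic in $B_\delta$. So the mean of $u_p$ over $B_{\varepsilon_p}$ is at least $M_p-\frac18M_p^p\varepsilon_p^2=M_p(1-\frac1{8p})$. By the inequalities of Jensen and Bernoulli,
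\[
\mu_p(B_{\varepsilon_p})\ge\pi\varepsilon_p^2\,pM_p^p\Big(1-\frac1{8p}\Big)^p\ge\frac{7\pi}8M_p\ge1.
\]

\smallskip\noindent
\emph{Step 3. We have $\gamma_i\ge8\pi m$ and $m\le\sqrt e$.}
Fix $s\in(1,m)$ and set $R_p=s^{-p/2}/p$. Then $R_p\to0$ and
\[
\frac{R_p}{\varepsilon_p}=\frac{(M_p/s)^{p/2}}{\sqrt{pM_p}}\to+\infty.
\]
Thus the $dr/r$-measure of $[\varepsilon_p,R_p]$ tends to infinity. By Lemma \ref{lem:key}, this interval contains a radius $r_p$ such that $a_p:=\mu_p(B_{r_p})$ satisfies
\[
a_p^2=8\pi\nu_p(B_{r_p})+o(1).
\]
Since $ps^p|B_{r_p}|\le\pi/p$ and $a_p\le\Lambda$, inequality \eqref{level} gives $\nu_p(B_{r_p})\ge sa_p-o(1)$. By Step 2, $a_p\ge1$, so we may divide by $a_p$ and obtain
\[
a_p\ge8\pi s-o(1).
\]
In particular $\gamma_i\ge8\pi s$. Next, for $z\in B_{r_p}$ and large $p$, \eqref{G} gives
\[
G(y_p,z)\ge\frac1{2\pi}\log\frac\delta{R_p}\ge\frac p{4\pi}\log s.
\]
As $G\ge0$, we may restrict the integral in \eqref{rep} to $B_{r_p}$, which yields
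\[
M_p\ge\frac{\log s}{4\pi}\,a_p\ge2s\log s-o(1).
\]
Letting $p\to+\infty$ and then $s\uparrow m$, we find $\gamma_i\ge8\pi m$ and $m\ge2m\log m$, as claimed.

\smallskip
Steps 1 and 3, together with \eqref{poho}, show that
\begin{equation}\label{values}
m=\sqrt e,\qquad\gamma_i=8\pi\sqrt e,\qquad\beta_i=8\pi e.
\end{equation}
This completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:norm} and \ref{thm:full}}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
By Theorem \ref{thm:height}, every sequence $p\to+\infty$ has a subsequence along which $\|u_p\|_\infty\to\sqrt e$. Hence the whole family converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
We keep the subsequence of Lemma \ref{lem:conc}. The limits \eqref{profile} follow from \eqref{V} and \eqref{values}. For \eqref{quantization},
\[
p\|\nabla u_p\|_2^2=\frac{p+1}p\,\nu_p(\Omega)\to\sum_{i=1}^k\beta_i=8\pi e\,k.
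\]
To prove \eqref{location}, let $B=B_\delta(x_i)$, with $\delta$ as in the proof of Theorem \ref{thm:height}. By \eqref{rep}, the divergence theorem and \eqref{small},
\[
\int_B\nabla v_p\,d\mu_p=\int_B\nabla F_p\,dx\to0.
\]
Insert the Green formula on the left. The kernel $\frac{x-z}{|x-z|^2}$ is antisymmetric, so its integral over $B\times B$ vanishes, and we are left with
\[
\int_B\int_B\nabla_xH(x,z)\,d\mu_p(z)\,d\mu_p(x)+\int_B\int_{\Omega\setminus B}\nabla_xG(x,z)\,d\mu_p(z)\,d\mu_p(x)\to0.
\]
The points $z\in B_{2\delta}(x_i)\setminus B$ contribute $o(1)$, by \eqref{small} and because $\int_\Omega|\nabla_xG(x,z)|\,dz$ is bounded for $x\in B$. On the rest of the domain of integration the kernels are bounded and continuous. Passing to the limit,
\[
\gamma_i^2\,\nabla_xH(x_i,x_i)+\sum_{\ell\ne i}\gamma_i\gamma_\ell\,\nabla_xG(x_i,x_\ell)=0.
\]
By \eqref{values} all the $\gamma_\ell$ are equal and positive, and \eqref{location} follows.
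\end{proof}

\end{document}
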